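\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\miss}{p_{\mathrm{miss}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}

\title{Predictive inference with the jackknife+ for order-dependent learning algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The jackknife+ turns a regression algorithm into a prediction interval with coverage at least $1-2\alpha$. This guarantee has been proved under two assumptions: the data are exchangeable, and the algorithm is symmetric in the training points. Stochastic gradient descent and other sequential methods violate the second assumption. We determine whether it is needed. If each point is left out without reordering the others, the unmodified jackknife+ has coverage at least $1-2\alpha$ for every algorithm. Symmetry can also be removed for the jackknife-minmax and for CV+ with the usual folds. The conclusion depends on how the point is left out. If it is overwritten by the last training point, or if the algorithm is told its index, the worst-case miscoverage over exchangeable data converges to $1/\{2(1-\alpha)\}$. Even for independent and identically distributed data, miscoverage can then be at least $1/4$, however small $\alpha$ is. Between these cases, suppose the $n$ fits use $s$ different algorithms on consecutive runs of indices. The worst-case miscoverage is $O(\alpha)$ if and only if $s=O(\alpha n)$. All of these results follow from explicit finite-sample bounds.
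\end{abstract}

\noindent\textbf{Keywords:} conformal prediction; cross-validation; exchangeability; jackknife+; pairwise comparison; permutation parity

\section{Introduction}\label{sec:intro}

Distribution-free prediction intervals quantify the uncertainty of a fitted model without assuming that the model is correct \citep{abb}. Split conformal prediction reserves part of the sample for calibration, which is costly when the sample is small. Full conformal prediction uses the whole sample but refits the model for every candidate response. The jackknife+ of \citet{bcrt21}, a close relative of cross-conformal prediction \citep{vovk15}, avoids both costs. It needs only the $n$ leave-one-out fits, and at nominal level $1-\alpha$ its coverage is at least $1-2\alpha$. The factor of two cannot be improved in general \citep[Theorem 2]{bcrt21}.

The guarantee places one restriction on the algorithm: its output must not change when the training points are permuted. Many algorithms do not have this property. Examples include stochastic gradient descent run through the data in stored order, online learners, fits that weight recent rows more heavily, and early stopping on the last rows of the sample. One can restore symmetry by shuffling the data afresh for each fit, but the interval then depends on additional randomness.

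Existing theory either assumes symmetry or modifies the procedure. \citet{bcrt21} assume it in their guarantees for the jackknife+, the jackknife-minmax and CV+. Their main proof compares residuals in pairs and applies the counting argument for tournaments of \citet{landau}. A recent refinement in terms of convex order uses the same assumption \citep{merging}. \citet{bcrt23} allow nonsymmetric algorithms by exchanging the positional tag of a randomly chosen training point with that of the test point before fitting. For full conformal prediction, order dependence can destroy the exchangeability of the scores \citep[Appendix C]{choawan}. The averaging bound of \citet{vw20} needs no symmetry, but it is informative only for large folds.

To our knowledge, there has been neither a proof nor a counterexample for the unmodified jackknife+ with an order-dependent algorithm. We settle this question. Symmetry is unnecessary provided that deletion preserves the order of the remaining points. Other ways of deleting a point, which are all equivalent for a symmetric algorithm, can reduce coverage to one half or less at any nominal level. Table~\ref{tab:map} places these results beside the published ones.

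\begin{table}[ht]
\centering
\caption{Worst-case miscoverage for exchangeable data. The symmetric results are due to \citet{bcrt21}. The last column is proved in this paper.}
\label{tab:map}
\small
\begin{tabular}{llll}
\toprule
Procedure & Deletion & Symmetric algorithm & Arbitrary algorithm\\
\midrule
Jackknife+ & order preserved & $\le2\alpha$ & $\le2\alpha$ (Section~\ref{sec:jk})\\
Jackknife-minmax & order preserved & $\le\alpha$ & $\le\alpha$ (Section~\ref{sec:cv})\\
CV+, usual folds & order preserved & $\le2\alpha+\sqrt{2/n}$ & $\le2\alpha+1/\sqrt n$ (Section~\ref{sec:cv})\\
Jackknife+ & overwritten by last point & $\le2\alpha$ & $\to1/\{2(1-\alpha)\}$ (Section~\ref{sec:parity})\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:form} sets up a common formulation for the different ways of leaving out a point. Section~\ref{sec:pos} gives the coverage guarantees, and Section~\ref{sec:neg} shows where they end. Section~\ref{sec:example} evaluates the bounds in an example, and Section~\ref{sec:disc} gives recommendations and limitations. Formal statements and complete proofs are in the appendix.

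\section{Formulation of leave-one-out schemes}\label{sec:form}

Let $Z_i=(X_i,Y_i)\in\mathcal X\times\mathbb R$, $i=1,\dots,n+1$, be exchangeable. The first $n$ points are the training sample and $Z_{n+1}$ is the test point. We write $[n]=\{1,\dots,n\}$, take $1/(n+1)\le\alpha\le1/2$, and put
\[
r=\lfloor\alpha(n+1)\rfloor\ge1 .
\]
An \emph{algorithm} $\cA$ maps an ordered list of points to a function $\mathcal X\to\mathbb R$. It is \emph{symmetric} if its output does not depend on the order of the list. Let
\[
Z_{-i}=(Z_1,\dots,Z_{i-1},Z_{i+1},\dots,Z_n)
\]
be the training list with its $i$th entry deleted and the order of the others preserved.

A \emph{leave-one-out scheme} is a sequence of algorithms $\cA_1,\dots,\cA_n$, with fits $\widehat\mu_{-i}=\cA_i(Z_{-i})$. A \emph{run} is a maximal interval of indices on which $\cA_i$ stays the same. Applying one algorithm to every list $Z_{-i}$ gives a scheme with one run, which we call the \emph{standard scheme}. Other implementations can have up to $n$ runs. This happens if the code rearranges the remaining points in a way that depends on $i$, keeps row $i$ in place with weight zero, or uses $i$ as its random seed.

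Define the residuals of the omitted point and the test point under the same fit,
\[
R_i=|Y_i-\widehat\mu_{-i}(X_i)|,\qquad R_i^*=|Y_{n+1}-\widehat\mu_{-i}(X_{n+1})| .
\]
The lower endpoint of the jackknife+ interval $\widehat C$ is the $r$th smallest of the numbers $\widehat\mu_{-i}(X_{n+1})-R_i$. Its upper endpoint is the $r$th largest of the numbers $\widehat\mu_{-i}(X_{n+1})+R_i$. We study the miscoverage $\miss=\PP(Y_{n+1}\notin\widehat C)$ through the count
\[
N=\sum_{i=1}^n\II\{R_i\ge R_i^*\}.
\]
If $Y_{n+1}$ exceeds the upper endpoint, then $Y_{n+1}>\widehat\mu_{-i}(X_{n+1})+R_i$ for all but at most $r-1$ indices. The lower endpoint is treated in the same way. Hence
\begin{equation}\label{eq:reduce}
\{Y_{n+1}\notin\widehat C\}\subseteq\{N\le r-1\}.
\end{equation}
The two events coincide when all responses are zero and all fits are nonnegative. In that case the lower endpoint is the $r$th smallest of the differences $R_i^*-R_i$, and it is positive exactly when $N\le r-1$. Our counterexamples are all of this form.

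\section{Coverage guarantees without symmetry}\label{sec:pos}

\subsection{The jackknife+}\label{sec:jk}

For the standard scheme with any algorithm,
\begin{equation}\label{eq:main}
\miss\le\frac{2r-1}{n+1}<2\alpha .
\end{equation}
To see why, write all $n+1$ points in one list. For each pair of positions, fit the algorithm to the other $n-1$ points in their listed order, and compare the residuals of the two omitted points. \citet{bcrt21} use symmetry to show that the law of this comparison matrix is invariant under simultaneous permutations of its rows and columns. That invariance can fail for an order-dependent algorithm. The counting argument, however, needs only that the row sums have the same marginal law. This remains true, because the $j$th row sum is exactly the value of $N$ for the data set obtained by moving point $j$ to the end of the list.

The same argument can be applied within each run of a general scheme. Pooling the runs shows that every scheme with $s$ runs satisfies
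\begin{equation}\label{eq:runs}
\miss\le\frac{2r+s-2}{n+s}\le2\alpha+\frac sn .
\end{equation}
The pooling step is a discrete form of the bound for averages of $p$-values \citep{rusch,meng,vw20}. Proofs of \eqref{eq:main} and \eqref{eq:runs} are in Appendix~\ref{app:jk}.

\subsection{The jackknife-minmax and CV+}\label{sec:cv}

Let $R_{(r)}$ be the $r$th largest of $R_1,\dots,R_n$. The jackknife-minmax interval is
\[
\widehat C^{\mathrm{mm}}=\Big[\min_i\widehat\mu_{-i}(X_{n+1})-R_{(r)},\ \max_i\widehat\mu_{-i}(X_{n+1})+R_{(r)}\Big].
\]
For the standard scheme with any algorithm,
\begin{equation}\label{eq:mm}
\PP(Y_{n+1}\notin\widehat C^{\mathrm{mm}})\le\frac r{n+1}\le\alpha .
\end{equation}

For CV+, the $n=Km$ training indices are divided into $K$ folds of size $m$. The interval $\widehat C^{\mathrm{CV+}}$ is defined like $\widehat C$, except that $\widehat\mu_{-i}$ is fitted after deleting the whole fold containing $i$. One algorithm is used throughout, and the remaining points keep their order. We allow three kinds of folds: consecutive blocks, residue classes modulo $K$, and a uniformly random partition. Suppose the data extend to an exchangeable sequence of length $n+m$, as independent and identically distributed (i.i.d.) data do. With $h=\min(K,m)$,
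\begin{equation}\label{eq:cv}
\PP(Y_{n+1}\notin\widehat C^{\mathrm{CV+}})\le\frac{2r+h-2}{n+h}\le2\alpha+\frac1{\sqrt n}.
\end{equation}
The three kinds of folds share the property that deleting one fold from a design with $K+1$ folds leaves a design of the same kind. Proofs are in Appendix~\ref{app:cv}.

\subsection{A transfer principle}\label{sec:transfer}

Symmetry can be removed from other guarantees by a general reduction. For $I\subseteq[n]$, let $\widehat\mu_I$ be the fit of $\cA$ to the points indexed by $I$, in increasing order of index. Consider the \emph{fit array}
\[
\mathcal F(\cA,Z)=\big(Y_j,\ \widehat\mu_I(X_j)\big)_{j\in[n+1],\ I\subseteq[n]} .
\]
For every $\cA$ and every exchangeable $Z$, there are a symmetric algorithm $\widetilde\cA$ and exchangeable data $\widetilde Z$ such that
\begin{equation}\label{eq:transfer}
\EE\,\Psi\{\mathcal F(\cA,Z)\}=\EE\,\Psi\{\mathcal F(\widetilde\cA,\widetilde Z)\}
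\end{equation}
for every bounded measurable $\Psi$ that is invariant under relabeling the training indices. If $Z$ is i.i.d., so is $\widetilde Z$. The construction attaches a random time stamp to each point and lets $\widetilde\cA$ sort by it (Appendix~\ref{app:transfer}).

Taking $\Psi$ to be the conditional probability of coverage given the array transfers any guarantee for a procedure that treats the indices alike. This gives a second proof of the $2\alpha$ and $\alpha$ bounds above. It also covers the subsampling version of the jackknife+-after-bootstrap \citep{kxb}, provided that each subsample keeps its original order. It does not cover fixed folds or schemes with several runs.

\section{Limits of the guarantee}\label{sec:neg}

\subsection{Deletions that reorder the sample}\label{sec:parity}

Every leave-one-out scheme satisfies the weak bound
\begin{equation}\label{eq:weak}
\miss\le\frac{n}{2(n-r+1)} .
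\end{equation}
We show that a single algorithm nearly attains this bound if the deletions reorder the sample.

For each $i$, let $\pi_i$ be a permutation of $[n]$ with $\pi_i(n)=i$, and suppose that
\[
\widehat\mu_{-i}=\cA(Z_{\pi_i(1)},\dots,Z_{\pi_i(n-1)}).
\]
Assume that all but at most $e$ of these permutations have the same sign, where $e\le r-1$. The following deletions are of this type.
\begin{enumerate}
\item[(i)] \emph{Overwriting.} Point $i$ is overwritten by point $n$ and the list is shortened by one. Then $\pi_i$ is a transposition for every $i<n$, so $e=1$.
\item[(ii)] \emph{Rotation.} The list is read as $(Z_{i+1},\dots,Z_n,Z_1,\dots,Z_{i-1})$. The sign is $(-1)^{i(n-1)}$, so $e=0$ when $n$ is odd.
\item[(iii)] \emph{Known index.} The list is $Z_{-i}$, with its first two entries exchanged when $n-i$ is odd. Then $e=0$. Any algorithm that is told $i$ can make this exchange itself.
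\end{enumerate}
By contrast, the signs for order-preserving deletion are $(-1)^{n-i}$, and they alternate.

Put $t=r-1-e$. There are an algorithm and an exchangeable law for which
\begin{equation}\label{eq:half}
\miss\ge\frac12+\frac{1}{2(n+1)}\left\lfloor\frac{t(n+1)}{n+1-t}\right\rfloor .
\end{equation}
For fixed $\alpha$ and $e$, the right sides of \eqref{eq:weak} and \eqref{eq:half} both equal $1/\{2(1-\alpha)\}+O(1/n)$. This determines the worst case in (i)--(iii), and also the worst case over all leave-one-out schemes.

The failure is not an artifact of dependent data. There is an algorithm such that, for i.i.d.\ $X_i\sim\mathrm{Uniform}(0,1)$ and $Y_i=0$,
\begin{equation}\label{eq:quarter}
\miss\ge\frac14 .
\end{equation}
Both constructions use the parity of the permutation that sorts the sample, a device familiar from hat-guessing puzzles. Each comparison of $R_i$ with $R_i^*$ is fair on its own, but parity makes nearly all of them go the same way at once. Shuffling the training sample once before the deletions does not help, because it leaves the law of the data unchanged. Proofs are in Appendix~\ref{app:parity}.

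\subsection{A threshold for the number of runs}\label{sec:threshold}

Let $M(n,\alpha,s)$ be the supremum of $\miss$ over schemes with at most $s\le n$ runs and over exchangeable laws, and put $\theta=s/(\alpha n)$. Then
\begin{equation}\label{eq:threshold}
\frac{\sqrt\theta}{12}\le\frac{M(n,\alpha,s)}{\alpha}\le2+\theta ,
\end{equation}
and the lower bound already holds for i.i.d.\ data. Along any sequence of parameters, the worst-case miscoverage is therefore $O(\alpha)$ if and only if $s=O(\alpha n)$. If $s=o(\alpha n)$, the usual factor of two is retained asymptotically. If $s/(\alpha n)\to\infty$, no constant factor suffices. The lower bound applies the parity construction to a sparse subsample, chosen so that few runs contain two of its points (Appendix~\ref{app:threshold}).

\section{An illustrative example}\label{sec:example}

Take $n=99$ and $\alpha=0.05$, so that $r=5$. Suppose that a network is trained by stochastic gradient descent, with a fixed initialization and with the rows read in stored order. If each row is deleted without disturbing the others, \eqref{eq:main} guarantees coverage of at least $0.91$. If the first fifty fits use one implementation and the remaining fits use another, \eqref{eq:runs} still guarantees $91/101>0.90$.

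Now suppose that each row is deleted by overwriting it with the last row. Then $t=3$, and \eqref{eq:half} gives an algorithm and an exchangeable law with coverage at most $0.485$. For i.i.d.\ data, \eqref{eq:quarter} gives an algorithm with coverage at most $0.75$. Under rotation, \eqref{eq:weak} and \eqref{eq:half} place the worst-case miscoverage between $0.520$ and $0.522$. These are worst cases over algorithms, and they need not describe the behavior of gradient descent itself.

\section{Discussion}\label{sec:disc}

The jackknife+ guarantee holds for every algorithm, as long as the same algorithm is applied to each shortened list in its original order. Under a general leave-one-out scheme, only the bound \eqref{eq:weak} remains, and it is nearly attained. Table~\ref{tab:rec} lists the practical consequences.

\begin{table}[ht]
\centering
\caption{Implementing the jackknife+ with an order-dependent algorithm.}
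\label{tab:rec}
\small
\begin{tabularx}{\textwidth}{XX}
\toprule
Implementation & Guarantee over all algorithms\\
\midrule
Delete the row and keep the order & Coverage at least $1-2\alpha$, with no shuffling\\
As above, with one shared seed or i.i.d.\ random seeds & Coverage at least $1-2\alpha$\\
Use different algorithms on $s$ consecutive runs & Coverage at least $1-2\alpha-s/n$\\
Overwrite the row with the last row & Worst-case miscoverage tends to $1/\{2(1-\alpha)\}$\\
Reveal the index, for example through a zero weight & Worst-case miscoverage tends to $1/\{2(1-\alpha)\}$\\
\bottomrule
\end{tabularx}
\end{table}

The proofs of \eqref{eq:runs} and \eqref{eq:cv} bound $\PP(N\le r-1)$ and use no property of the absolute residual. They therefore also apply to cross-conformal prediction sets with any score, including scores for classification.

Some questions remain. First, the limit $1/\{2(1-\alpha)\}$ is exact for exchangeable data, whereas for i.i.d.\ data we have only placed the limiting worst case between $1/4$ and this value. Second, \eqref{eq:threshold} locates the threshold in $s$ but does not give the rate of growth above it. Third, \eqref{eq:cv} covers three kinds of folds. For an arbitrary fixed partition into equal folds, our proof gives the first inequality only with $h=K$. Finally, we assume throughout that the data are exchangeable, so the results do not address time trends or serial dependence.

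\begin{thebibliography}{99}

\bibitem[Angelopoulos et al.(2024)]{abb}
Angelopoulos, A.~N., Barber, R.~F., and Bates, S. (2024). Theoretical foundations of conformal prediction. arXiv:2411.11824.

\bibitem[arXiv:2612.13491(2026)]{merging}
arXiv:2612.13491 (2026). Jackknife+: new insights, extensions and merging. Preprint.

\bibitem[Barber et al.(2021)]{bcrt21}
Barber, R.~F., Cand\`es, E.~J., Ramdas, A., and Tibshirani, R.~J. (2021). Predictive inference with the jackknife+. \emph{Annals of Statistics}, 49, 486--507.

\bibitem[Barber et al.(2023)]{bcrt23}
Barber, R.~F., Cand\`es, E.~J., Ramdas, A., and Tibshirani, R.~J. (2023). Conformal prediction beyond exchangeability. \emph{Annals of Statistics}, 51, 816--845.

\bibitem[Cho and Awan(2026)]{choawan}
Cho, Y.~H., and Awan, J. (2026). Beyond data splitting: full-data conformal prediction by differential privacy. arXiv:2603.07522.

\bibitem[Kim et al.(2020)]{kxb}
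Kim, B., Xu, C., and Barber, R.~F. (2020). Predictive inference is free with the jackknife+-after-bootstrap. \emph{Advances in Neural Information Processing Systems}, 33.

\bibitem[Landau(1953)]{landau}
Landau, H.~G. (1953). On dominance relations and the structure of animal societies: III. The condition for a score structure. \emph{Bulletin of Mathematical Biophysics}, 15, 143--148.

\bibitem[Meng(1994)]{meng}
Meng, X.-L. (1994). Posterior predictive $p$-values. \emph{Annals of Statistics}, 22, 1142--1160.

\bibitem[R\"uschendorf(1982)]{rusch}
R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Advances in Applied Probability}, 14, 623--632.

\bibitem[Vovk(2015)]{vovk15}
Vovk, V. (2015). Cross-conformal predictors. \emph{Annals of Mathematics and Artificial Intelligence}, 74, 9--28.

\bibitem[Vovk and Wang(2020)]{vw20}
Vovk, V., and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika}, 107, 791--808.

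\end{thebibliography}

\appendix
\renewcommand{\thesection}{A.\arabic{section}}

\section{Conditions and proofs for the jackknife+}\label{app:jk}

We use the following conditions throughout the appendix.
\begin{enumerate}
\item[(C1)] $n\ge3$, $1/(n+1)\le\alpha\le1/2$, and $Z_1,\dots,Z_{n+1}$ are exchangeable.
\item[(C2)] Each algorithm is deterministic, and its prediction is a jointly measurable function of the input list and the feature.
\end{enumerate}
Randomized algorithms are treated at the end of this section. The first lemma is a form of Landau's counting argument.

\begin{lemma}\label{lem:count}
Let $J$ be a finite set, and let $\rho_{jl}$ be real numbers indexed by distinct $j,l\in J$. Put $L_j=\#\{l\in J\setminus\{j\}:\rho_{lj}\ge\rho_{jl}\}$. Then, for every real $u$,
\[
\sum_{j\in J}\big(u-L_j-\tfrac12\big)_+\le\frac{u^2}{2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of indices with a positive summand, and let $k=|S|$. Each unordered pair in $S$ contributes at least one to $\sum_{j\in S}L_j$, so this sum is at least $k(k-1)/2$. The left side is therefore at most $ku-k^2/2\le u^2/2$.
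\end{proof}

\begin{lemma}\label{lem:pool}
Let $m_1,\dots,m_s$ be positive integers with sum $n$. Let $N_1,\dots,N_s$ be arbitrarily dependent random variables such that
\begin{equation}\label{eq:shortfall}
\EE\big(u-N_b-\tfrac12\big)_+\le\frac{u^2}{2(m_b+1)}\qquad\text{for all }u>0\text{ and }b\in[s].
\end{equation}
Then $\PP(\sum_bN_b\le r-1)\le(2r+s-2)/(n+s)$.
\end{lemma}

\begin{proof}
Put $x=r-1+s/2>0$ and $u_b=2x(m_b+1)/(n+s)$, so that $\sum_bu_b=2x$. On the event $\sum_bN_b\le r-1$,
\[
\sum_b\big(u_b-N_b-\tfrac12\big)_+\ge2x-(r-1)-\frac s2=x .
\]
By \eqref{eq:shortfall}, the expectation of the left side is at most $\sum_bu_b^2/\{2(m_b+1)\}=2x^2/(n+s)$. Markov's inequality bounds the probability by $2x/(n+s)$.
\end{proof}

\begin{theorem}\label{thm:runs}
Under (C1)--(C2), every leave-one-out scheme with $s$ runs satisfies \eqref{eq:runs}. In particular, the standard scheme satisfies \eqref{eq:main} for every algorithm.
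\end{theorem}

\begin{proof}
Fix a run $B=\{c+1,\dots,c+m\}$ and let $\cA$ be its algorithm. Write its contribution to $N$ as a function of the ordered data,
\[
N_B=\sum_{i\in B}\II\{R_i\ge R_i^*\}=F(Z_1,\dots,Z_n;Z_{n+1}).
\]
Let $J=\{c+1,\dots,c+m+1\}\subseteq[n+1]$. For distinct $j,l\in J$, let $\mu_{jl}=\mu_{lj}$ be the output of $\cA$ on the list $(Z_1,\dots,Z_{n+1})$ with entries $j$ and $l$ deleted and the order preserved. Put $\rho_{jl}=|Y_j-\mu_{jl}(X_j)|$, and define $L_j$ as in Lemma~\ref{lem:count}. We claim that
\begin{equation}\label{eq:row}
L_j=F(Z_1,\dots,Z_{j-1},Z_{j+1},\dots,Z_{n+1};Z_j),\qquad j\in J .
\end{equation}
In the training list on the right, the positions in $B$ are occupied by exactly the points $Z_l$ with $l\in J\setminus\{j\}$. Deleting such a point leaves the list that defines $\mu_{jl}$, in the same order. The algorithm applied to it is $\cA$, because the deleted position lies in $B$. The omitted point then has residual $\rho_{lj}$, and the test point $Z_j$ has residual $\rho_{jl}$. This proves \eqref{eq:row}.

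By (C1) and \eqref{eq:row}, every $L_j$ has the law of $N_B$. Lemma~\ref{lem:count} now gives
\[
\EE\big(u-N_B-\tfrac12\big)_+=\frac1{m+1}\,\EE\sum_{j\in J}\big(u-L_j-\tfrac12\big)_+\le\frac{u^2}{2(m+1)} .
\]
This is \eqref{eq:shortfall} for each run. Lemma~\ref{lem:pool} and \eqref{eq:reduce} give the first inequality of \eqref{eq:runs}. The remaining inequalities follow from $r\le\alpha(n+1)$.
\end{proof}

Suppose now that the algorithms are randomized, with seeds independent of the data. If all fits share one seed, we condition on it and apply the theorem. If the fits use i.i.d.\ seeds, we give each unordered pair $\{j,l\}$ in the proof its own independent seed. Each $L_j$ then still has the law of $N_B$, and Lemma~\ref{lem:count} applies to every realization. The conclusion is therefore unchanged.

\section{Proofs for the jackknife-minmax and CV+}\label{app:cv}

The counting steps in this section follow \citet{bcrt21}. Identity \eqref{eq:row} and its analogue for folds replace their use of symmetry.

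\begin{theorem}
Under (C1)--(C2), the standard scheme satisfies \eqref{eq:mm}.
\end{theorem}

\begin{proof}
Define $\rho_{jl}$ as above, with $J=[n+1]$, and put $\eta_j=\min_{l\ne j}\rho_{jl}$. Call $j$ \emph{extreme} if at most $r-1$ indices $l\ne j$ satisfy $\rho_{lj}\ge\eta_j$.

If $Y_{n+1}\notin\widehat C^{\mathrm{mm}}$, then $\min_iR_i^*>R_{(r)}$, so $n+1$ is extreme. The identification of fits that proves \eqref{eq:row} shows that $j$ is extreme exactly when $n+1$ is extreme for the data with point $j$ moved to the end. All indices are thus equally likely to be extreme.

If there is an extreme index, choose an extreme $j$ with the smallest $\eta_j$. Every other extreme $l$ satisfies $\rho_{lj}\ge\eta_l\ge\eta_j$. Hence there are at most $r$ extreme indices, and each index is extreme with probability at most $r/(n+1)$.
\end{proof}

For CV+ we add the following condition.
\begin{enumerate}
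\item[(C3)] $n=Km$ with $K\ge2$, and the data extend to an exchangeable sequence $Z_1,\dots,Z_{n+m}$. The folds are consecutive blocks, residue classes modulo $K$, or a uniformly random partition into sets of size $m$ that is independent of the data.
\end{enumerate}

\begin{theorem}
Under (C1)--(C3), CV+ satisfies \eqref{eq:cv} for every algorithm.
\end{theorem}

\begin{proof}
Inclusion \eqref{eq:reduce} holds for CV+ with the same definition of $N$. We bound $\PP(N\le r-1)$ in two ways.

First, partition $[n+m]$ into $K+1$ folds of size $m$, of the same kind as the original folds. For $j$ and $l$ in different folds, let $\rho_{jl}$ be the residual of $Z_j$ under the fit to $(Z_1,\dots,Z_{n+m})$ with both folds deleted. Let $L_j$ count the indices $l$ outside the fold of $j$ for which $\rho_{lj}\ge\rho_{jl}$.

Delete the fold of $j$ and renumber the remaining indices in increasing order. Consecutive blocks become consecutive blocks, and residue classes modulo $K+1$ become residue classes modulo $K$. For random folds, conditionally on the deleted fold, the remaining partition is uniform. In every case $L_j$ is the CV+ count for this training list and the test point $Z_j$. By exchangeability, it has the law of $N$.

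Let $S=\{j:L_j\le r-1\}$. At least $|S|(|S|-m)/2$ unordered pairs in $S$ lie in different folds, and each contributes at least one to $\sum_{j\in S}L_j\le(r-1)|S|$. Hence $|S|\le2r+m-2$, and
\[
\PP(N\le r-1)=\frac{\EE|S|}{n+m}\le\frac{2r+m-2}{n+m}.
\]

Second, condition on the original folds and let $N_b$ be the contribution of fold $b$ to $N$. Under the fit that omits this fold, the residuals of its $m$ points and of the test point are exchangeable. Apply Lemma~\ref{lem:count} to these $m+1$ points, with $\rho_{jl}$ equal to the residual of point $j$. Taking expectations gives \eqref{eq:shortfall} with $m_b=m$. Lemma~\ref{lem:pool} then gives $\PP(N\le r-1)\le(2r+K-2)/(n+K)$.

One of these two bounds is the first inequality of \eqref{eq:cv}. The second inequality follows from $r\le\alpha(n+1)$ and $h\le\sqrt n$.
\end{proof}

\section{Proof of the transfer principle}\label{app:transfer}

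\begin{theorem}
Under (C1)--(C2), there are a symmetric algorithm $\widetilde\cA$ and exchangeable data $\widetilde Z$ satisfying \eqref{eq:transfer}. If $Z$ is i.i.d., then so is $\widetilde Z$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_{n+1}$ be i.i.d.\ uniform on $(0,1)$ and independent of $Z$, and put $\widetilde Z_j=((X_j,U_j),Y_j)$. These points are exchangeable, and they are i.i.d.\ if the $Z_j$ are. The algorithm $\widetilde\cA$ sorts its input by the stamps $U_j$, discards the stamps, and applies $\cA$. Its fitted function ignores the stamp. If two input stamps are equal, it returns the zero function. This algorithm is symmetric.

Let $\tau$ be the almost surely unique permutation of $[n]$ with $U_{\tau(1)}<\dots<U_{\tau(n)}$, and put $Z^\tau=(Z_{\tau(1)},\dots,Z_{\tau(n)},Z_{n+1})$. Since $\tau$ is independent of $Z$, the sequence $Z^\tau$ has the law of $Z$. For each $I\subseteq[n]$, the fit of $\widetilde\cA$ to the points indexed by $\tau(I)$ equals the fit of $\cA$ to the sublist of $Z^\tau$ indexed by $I$. Thus $\mathcal F(\cA,Z^\tau)$ is a relabeling of $\mathcal F(\widetilde\cA,\widetilde Z)$, and $\Psi$ takes the same value on both arrays. Taking expectations gives \eqref{eq:transfer}.
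\end{proof}

\section{Proofs for deletions that reorder the sample}\label{app:parity}

\begin{theorem}
Under (C1)--(C2), every leave-one-out scheme satisfies \eqref{eq:weak}.
\end{theorem}

\begin{proof}
Exchanging $Z_i$ and $Z_{n+1}$ leaves $\widehat\mu_{-i}$ unchanged and exchanges $R_i$ with $R_i^*$. Therefore $\PP(R_i<R_i^*)\le1/2$ and $\EE(n-N)\le n/2$. The result follows from \eqref{eq:reduce} and Markov's inequality for the event $n-N\ge n-r+1$.
\end{proof}

In all the constructions below, the responses are zero and the fits are nonnegative. Thus $\miss=\PP(N\le r-1)$, and index $i$ contributes to $N$ unless $\widehat\mu_{-i}(X_{n+1})>\widehat\mu_{-i}(X_i)$. We identify each point with its feature. An algorithm returns the zero function on any input for which it is not otherwise defined.

For a list $w$ of distinct real numbers, put
\[
\sgn(w)=\prod_{a<b}\sign(w_b-w_a),
\]
where an empty product equals one and $\sign(0)=1$ by convention. Permuting the list multiplies $\sgn(w)$ by the sign of the permutation. The next two theorems use the following condition.
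\begin{enumerate}
\item[(C4)] $\widehat\mu_{-i}=\cA(T_i)$, where $T_i=(X_{\pi_i(1)},\dots,X_{\pi_i(n-1)})$ and $\pi_i(n)=i$. For some $\sigma\in\{-1,1\}$, all but at most $e\le r-1$ of the permutations $\pi_i$ have sign $\sigma$.
\end{enumerate}
Call $i$ \emph{regular} if $\pi_i$ has sign $\sigma$. For regular $i$ and distinct features,
\begin{equation}\label{eq:signs}
\begin{aligned}
\sigma\sgn(T_i,X_i)&=\sgn(X_1,\dots,X_n),\\
\sigma\sgn(T_i,X_i,X_{n+1})&=\sgn(X_1,\dots,X_{n+1}).
\end{aligned}
\end{equation}

\begin{theorem}
For any permutations satisfying (C4), there are an algorithm $\cA$ and an exchangeable law for which \eqref{eq:half} holds.
\end{theorem}

\begin{proof}
Let $(X_1,\dots,X_{n+1})$ be a uniformly random arrangement of $[n+1]$. Recall that $t=r-1-e$, and put $d=\lfloor t(n+1)/(n+1-t)\rfloor$. Since $t\le(n+1)/2$, we have $d\le n+1$.

For $u\in[d]$, let $\Lambda(u)\subseteq[n+1]$ consist of the $t$ distinct residues of $(u-1)t+1,\dots,ut$ modulo $n+1$. Every value belongs to at least $\lfloor dt/(n+1)\rfloor$ of these sets. The inequality $d(n+1-t)\le t(n+1)$ shows that this number is at least $d-t$. Hence
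\begin{equation}\label{eq:cover}
\#\{u\in[d]:v\notin\Lambda(u)\}\le t\qquad\text{for every }v\in[n+1].
\end{equation}

Given a list $T$ of $n-1$ distinct elements of $[n+1]$, name the two missing values $u$ and $v$ so that $\sigma\sgn(T,u,v)=1$. Select $u$ if $u\in[d]$ and $v\notin\Lambda(u)$, and select $v$ otherwise. Let $\cA(T)$ be the indicator function of the selected value. An index contributes to $N$ exactly when its fit does not select $X_{n+1}$.

Put $\chi=\sgn(X_1,\dots,X_{n+1})$. Suppose first that $\chi=1$. By \eqref{eq:signs}, every regular $i$ has $(u,v)=(X_i,X_{n+1})$. It contributes only if $X_i\in[d]$ and $X_{n+1}\notin\Lambda(X_i)$. By \eqref{eq:cover}, at most $t$ regular indices do so.

Suppose next that $\chi=-1$ and $X_{n+1}\in[d]$. Every regular $i$ now has $(u,v)=(X_{n+1},X_i)$. It contributes only if $X_i\in\Lambda(X_{n+1})$, so again at most $t$ regular indices contribute.

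In both cases $N\le t+e=r-1$. Exchanging $X_1$ and $X_2$ shows that $\chi$ is uniform on $\{-1,1\}$ conditionally on $X_{n+1}$. The two cases therefore have total probability $1/2+d/\{2(n+1)\}$.
\end{proof}

With i.i.d.\ data, the algorithm cannot identify the two points that will be compared, so it must rank all possible values at once. For a finite list $T$ in $(0,1)$, a sign $\kappa\in\{-1,1\}$ and $u\in(0,1)$, define
\[
g_{T,\kappa}(u)=\kappa\prod_{y\in T}\sign(u-y),\qquad f_{T,\kappa}(u)=3-2g_{T,\kappa}(u)+\kappa u .
\]
The value $f_{T,\kappa}(u)$ lies in $(0,2)$ if $g_{T,\kappa}(u)=1$, and in $(4,6)$ otherwise.

\begin{lemma}\label{lem:parity}
Let $x$, $z$ and the entries of $T$ be distinct points of $(0,1)$. Suppose that $g_{T,\kappa}(x)=1$ and that an even number of entries of the list $(T,x)$ exceed $z$. Then $f_{T,\kappa}(z)>f_{T,\kappa}(x)$.
\end{lemma}

\begin{proof}
The evenness assumption says that $\sign(z-x)\prod_{y\in T}\sign(z-y)=1$. Thus $g_{T,\kappa}(z)=\kappa\sign(z-x)$. If this equals $-1$, then $f_{T,\kappa}(z)>4>f_{T,\kappa}(x)$. If it equals $1$, then $f_{T,\kappa}(z)-f_{T,\kappa}(x)=\kappa(z-x)>0$.
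\end{proof}

\begin{lemma}\label{lem:prob}
Let $k\ge0$, and let $W_1,\dots,W_k,W$ be i.i.d.\ from a continuous law on $\mathbb R$. With probability at least $1/4$, we have $\sgn(W_1,\dots,W_k)=1$ and an even number of the $W_j$ exceed $W$.
\end{lemma}

\begin{proof}
The first event has probability $1/2$ if $k\ge2$, and probability one otherwise. The number of $W_j$ exceeding $W$ is uniform on $\{0,\dots,k\}$ and is independent of the relative order of $W_1,\dots,W_k$. It is even with probability at least $1/2$.
\end{proof}

\begin{theorem}
For any permutations satisfying (C4), there is an algorithm $\cA$ for which \eqref{eq:quarter} holds with i.i.d.\ $X_i\sim\mathrm{Uniform}(0,1)$.
\end{theorem}

\begin{proof}
Take $\cA(T)=f_{T,\kappa}$ with $\kappa=\sigma\sgn(T)$, so that $g_{T,\kappa}(u)=\sigma\sgn(T,u)$. Consider the event that $\sgn(X_1,\dots,X_n)=1$ and an even number of training features exceed $X_{n+1}$. By Lemma~\ref{lem:prob}, it has probability at least $1/4$. On this event, \eqref{eq:signs} shows that Lemma~\ref{lem:parity} applies with $T=T_i$, $x=X_i$ and $z=X_{n+1}$ for every regular $i$. No regular index contributes to $N$, so $N\le e\le r-1$.
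\end{proof}

\section{Proof of the threshold for the number of runs}\label{app:threshold}

\begin{theorem}
For every $1\le s\le n$, there is a scheme with at most $s$ runs such that, for i.i.d.\ $X_i\sim\mathrm{Uniform}(0,1)$ and $Y_i=0$,
\[
\miss\ge\frac{\sqrt{rs}}{8n}.
\]
Consequently, \eqref{eq:threshold} holds.
\end{theorem}

\begin{proof}
Divide $[n]$ into consecutive blocks $B_b=\{c_b+1,\dots,c_b+m_b\}$, $b\in[s]$, with $1\le m_b\le\lceil n/s\rceil$. Put $q=\sqrt{rs}/n\le1$, and call a value \emph{active} if it is less than $q$.

All indices in $B_b$ use the following algorithm. Given a list of length $n-1$, let $T$ be its sublist of active entries. Let $a$ be the number of active entries in positions greater than $c_b$, and put $\kappa=(-1)^a\sgn(T)$. The algorithm returns the function
\[
u\longmapsto f_{T,\kappa}(u)\,\II\{u<q\}.
\]

Call a training index \emph{surplus} if its feature is active and an earlier index in its block also has an active feature. The number $Q$ of surplus indices is at most the number of active pairs within blocks. Since $m_b-1\le n/s$,
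\[
\EE Q\le\sum_b\binom{m_b}{2}q^2\le\frac{n^2q^2}{2s}=\frac r2 .
\]
Thus $\PP(Q\le r-1)\ge1/2$. The event $E_1$ that $Q\le r-1$ and $X_{n+1}$ is active has probability at least $q/2$, and it depends only on which of the $n+1$ features are active.

Let $D$ be the list of active training features in their original order. Let $E_2$ be the event that $\sgn(D)=1$ and an even number of entries of $D$ exceed $X_{n+1}$. Conditionally on which features are active, the active values are i.i.d.\ uniform on $(0,q)$. Lemma~\ref{lem:prob} gives $\PP(E_2\mid E_1)\ge1/4$.

We show that on $E_1\cap E_2$ only surplus indices can contribute to $N$. If $X_i$ is not active, then $\widehat\mu_{-i}(X_i)=0<\widehat\mu_{-i}(X_{n+1})$. Suppose instead that $i$ is the first index in $B_b$ with an active feature. For the input $Z_{-i}$, the list $T$ is $D$ with $X_i$ deleted, and $a$ is the number of entries of $D$ that follow $X_i$. Moving $X_i$ to the end of $D$ takes $a$ adjacent transpositions. Therefore
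\[
g_{T,\kappa}(X_i)=(-1)^a\sgn(T,X_i)=\sgn(D)=1,
\]
and Lemma~\ref{lem:parity} gives $\widehat\mu_{-i}(X_{n+1})>\widehat\mu_{-i}(X_i)$. Hence $N\le Q\le r-1$ on $E_1\cap E_2$, and $\miss\ge q/8$.

Finally, $\lfloor x\rfloor\ge x/2$ for $x\ge1$, so $r\ge\alpha n/2$. This gives
\[
M(n,\alpha,s)\ge\frac q8\ge\frac{\alpha\sqrt\theta}{8\sqrt2}\ge\frac{\alpha\sqrt\theta}{12}.
\]
The upper bound in \eqref{eq:threshold} follows from Theorem~\ref{thm:runs}.
\end{proof}

\end{document}
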